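# A short proof that the polyanalytic Bergman transform is unitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Abreu's *Super-wavelets versus poly-Bergman spaces* says that the true polyanalytic Bergman transform maps $L^2(0,\infty)$ unitarily onto the true poly-Bergman space of the half-plane. We prove it directly from the definitions. Integration by parts gives the isometry, and a finite difference gives surjectivity. We also give a short proof of the paper's application to wavelet frames, with a corrected constant.

## 1. Results and earlier work

Let $U=\{z=x+iy:y>0\}$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$. Norms and inner products of functions on $U$ are those of $L^2(U,dx\,dy)$. For $n\ge0$, the *poly-Bergman* and *true poly-Bergman* spaces are

$$
\mathbf A^n=\{G\in C^\infty(U)\cap L^2(U):\bar\partial^nG=0\},\qquad
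\mathcal A^n=\mathbf A^{n+1}\ominus\mathbf A^n .
$$

Thus $\mathbf A^0=\{0\}$, and $A:=\mathbf A^1=\mathcal A^0$ is the ordinary Bergman space. For $f\in L^2(0,\infty)$ and $F\in A$, put

$$
Bf(z)=\frac1{\sqrt\pi}\int_0^\infty\sqrt t\,f(t)e^{itz}\,dt,\qquad
T_nF=\frac1{n!}\,\partial^n\big[(z-\bar z)^nF\big].
$$

The *true polyanalytic Bergman transform* is $B_n=T_nB$. The following is the main result of [1] (Theorems 1 and 2 there).

**Theorem 1.** *For every $n\ge0$, $B_n$ is a unitary map of $L^2(0,\infty)$ onto $\mathcal A^n$. For every $n\ge1$, the map*

$$
(f_0,\dots,f_{n-1})\longmapsto B_0f_0+\dots+B_{n-1}f_{n-1}
$$

*is a unitary map of $L^2((0,\infty),\mathbb C^n)$ onto $\mathbf A^n$.*

The operator printed in [1] is $\sqrt\pi\,(-4)^{-n}B_n$. This scalar must be removed for the transform to be exactly unitary.

### Known proofs

The case $n=0$ is the classical Paley–Wiener theorem for the Bergman space [2], which [1] takes as background. For general $n$ I know of two routes. Each first proves a structure theorem for $\mathcal A^n$ and then identifies the resulting operator.

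1. **The Fourier–Laguerre route.** Vasilevski [8] takes a partial Fourier transform of $\bar\partial^nG=0$, solves the resulting differential equations, rescales the fibres and orthogonalizes with Laguerre functions. Abreu [1] quotes this theorem and identifies the inverse of Vasilevski's map with his transform by writing both as wavelet transforms.

2. **The singular-integral route.** Karlovich–Pessoa [3] and Vasilevski [9] show that the Beurling transform compressed to $U$ maps $\mathcal A^n$ unitarily onto $\mathcal A^{n+1}$. Its $n$th power on $A$ is identified with $T_n$ in [4]. See [6, §2.3] for a summary.

Ramazanov [5] proved an analogous representation on the disc.

### What is new

The contribution is the proof in Section 2. It uses neither structure theorem, so it needs no identification step. It does not solve $\bar\partial^nG=0$, and it uses no special functions, wavelets, singular integrals, bases or reproducing kernels.

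The isometry comes from the familiar identity $\|\partial\varphi\|=\|\bar\partial\varphi\|$, which also underlies the Beurling transform. The step that is new, to my knowledge, is the proof of surjectivity. An $n$th vertical difference of any $H\in\mathbf A^{n+1}$ lies in $\mathbf A^n+T_nA$ by the fundamental theorem of calculus, and suitable differences converge to $H$ itself.

Sections 3 and 4 treat the application to frames. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

Write $V_hG(z)=G(z+ih)$ for $h>0$. These operators are contractions of $L^2(U)$ and commute with derivatives. For $G\in L^2(U)$ we have, in norm,

$$
V_hG\to G\quad(h\to0),\qquad V_hG\to0\quad(h\to\infty).\tag{1}
$$

### The classical case $n=0$

We recall the proof for completeness. If $f$ or $\sqrt t\,f$ belongs to $L^2(0,\infty)$, Plancherel's theorem in $x$ gives

$$
\|Bf\|^2=2\int_0^\infty\!\!\int_0^\infty t|f(t)|^2e^{-2ty}\,dy\,dt=\int_0^\infty|f(t)|^2\,dt .\tag{2}
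$$

Let $F\in A$. The mean value inequality on discs of radius $y$ gives $\int_{\mathbb R}|F(x+iy)|^2dx\le2\|F\|^2/(\pi y)$. So $V_hF$ lies in the Hardy space $H^2(U)$.

By the Paley–Wiener theorem, every function in $H^2(U)$ has the form $\int_0^\infty\gamma(t)e^{itz}dt$ with $\gamma\in L^2$. Hence $V_hF=Bf$ with $\sqrt t\,f\in L^2$, and then $f\in L^2$ by (2). By (1) the isometry $B$ has dense range in $A$, so it is unitary.

It remains to show that $T_n:A\to\mathcal A^n$ is unitary for $n\ge1$.

### Step 1. $T_n$ is an isometry into $\mathcal A^n$

For $F\in A$ let $u=(z-\bar z)^nF/n!$. Then $\partial^nu=T_nF$ and $(-\bar\partial)^nu=F$. Since $\partial$ and $\bar\partial$ commute,

$$
(-\bar\partial)^n\,T_nF=F^{(n)}.\tag{3}
$$

In particular, $\bar\partial^{n+1}T_nF=0$. For $\varphi\in C_c^\infty(U)$ and $G\in\mathbf A^n$, integration by parts gives

$$
\|\partial^n\varphi\|=\|\bar\partial^n\varphi\|,\qquad
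\langle\partial^n\varphi,G\rangle=(-1)^n\langle\varphi,\bar\partial^nG\rangle=0 .\tag{4}
$$

Suppose first that $F=Bf$ with $f\in C_c^\infty(0,\infty)$. Then $F$ is entire, and every $y^jF^{(k)}$ lies in $L^2(U)$ by Plancherel's theorem. So all derivatives of $u$ lie in $L^2(U)$, and those of order less than $n$ vanish on $\mathbb R$.

The extension of $u$ by zero therefore belongs to the Sobolev space $W^{n,2}(\mathbb C)$. Shifting it upwards, cutting off and mollifying, we approximate it in that space by functions in $C_c^\infty(U)$. Thus (4) holds with $u$ in place of $\varphi$, which says that

$$
\|T_nF\|=\|F\|,\qquad T_nF\perp\mathbf A^n .\tag{5}
$$

Any $F\in A$ is a norm limit of such functions $F_j$. The sequence $T_nF_j$ is Cauchy in $L^2(U)$ by (5), and it converges pointwise to $T_nF$ by Cauchy's estimates. So (5) holds for all $F\in A$.

### Step 2. $T_n$ is onto

By Step 1, $T_nA$ is a closed subspace of $L^2(U)$ contained in $\mathcal A^n$. Let $H\in\mathcal A^n$ be orthogonal to it. We must show that $H=0$. Fix $0<\varepsilon<R$ and put

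$$
D=V_\varepsilon-V_R,\qquad g=(-\bar\partial)^nH .
$$

The function $g$ is holomorphic. Let $\rho$ be a smooth radial function with integral $1$ and compact support in $|z|<\varepsilon$. By the mean value property,

$$
g=g*\rho=H*(-\bar\partial)^n\rho\qquad\text{on }\{y>\varepsilon\}.
$$

Young's inequality then gives $V_\varepsilon g\in L^2(U)$.

For holomorphic $p$ on $U$ define

$$
Jp(z)=\int_{z+iR}^{z+i\varepsilon}p(\zeta)\,d\zeta=-i\int_\varepsilon^RV_hp(z)\,dh .
$$

Then $(Jp)'=Dp$ and $\|Jp\|\le R\|V_\varepsilon p\|$. Hence $F:=J^ng$ belongs to $A$, and $F^{(n)}=D^ng$. By (3),

$$
(-\bar\partial)^n(D^nH-T_nF)=D^ng-F^{(n)}=0 .
$$

So $D^nH\in\mathbf A^n+T_nA$, and therefore $\langle D^nH,H\rangle=0$.

Let $\varepsilon\to0$ and $R\to\infty$. By (1), $D\to I$ strongly, and $\|D\|\le2$. Thus $D^nH\to H$, which gives $H=0$.

This proves the first assertion of Theorem 1. The second follows because $\mathbf A^n=\mathcal A^0\oplus\dots\oplus\mathcal A^{n-1}$ by definition. ∎

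## 3. The application to wavelet frames

Leibniz's rule gives

$$
T_nF(z)=\sum_{k=0}^n\binom nk\frac{(2iy)^k}{k!}F^{(k)}(z).\tag{6}
$$

In particular, this differential operator sends $e^{itz}$ to $L_n(2ty)e^{itz}$, where $L_n(s)=\sum_k\binom nk(-s)^k/k!$ is the Laguerre polynomial.

As in [1], let $\hat\phi(t)=\int\phi(x)e^{-ixt}dx$, and define $\Phi_n$ by $\hat\Phi_n(t)=\sqrt t\,e^{-t}L_n(2t)\mathbf 1_{t>0}$. For $\phi\in H^2(U)$, Plancherel's theorem gives

$$
\Big\langle\phi,\;y^{-1/2}\Phi_n\Big(\frac{\cdot-x}{y}\Big)\Big\rangle_{L^2(\mathbb R)}=\frac{y}{2\sqrt\pi}\,B_n\hat\phi(x+iy).
$$

Fix $a>1$ and $b>0$. Put

$$
\Gamma=\{a^m(bk+i):m,k\in\mathbb Z\},\qquad
S(G)=\sum_{w\in\Gamma}(\operatorname{Im}w)^2|G(w)|^2 .
$$

By Theorem 1, the wavelets generated by $\Phi_n$ on $\Gamma$ form a frame for $H^2(U)$ if and only if $S(G)\asymp\|G\|^2$ on $\mathcal A^n$.

Theorem 6 of [1] asserts that this forces $b\log a<2\pi(n+1)$. **That assertion is false for $n=0$**, as Section 4 shows. The argument in [1] is in fact carried out with the threshold $4\pi(n+1)$, and the factor 2 is lost in its conclusion. We prove the bound with that threshold. I do not decide whether the smaller constant holds for $n\ge1$.

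**Theorem 2.** *If there is $\alpha>0$ such that $S(G)\ge\alpha\|G\|^2$ for all $G\in\mathcal A^n$, then $b\log a<4\pi(n+1)$.*

We borrow the product over the rows of $\Gamma$ from Seip [7], and the use of zeros of order $n+1$ from [1]. The product $h$ used in [1] satisfies $|h(az)|=e^{-2\pi/b}|h(z)|$, so no power of it lies in $L^2(U)$. We use only the upper rows and add a decaying factor. The strict inequality then comes from a geometric series, and the perturbation theorem invoked in [1] is not needed.

*Proof.* Put $c=2\pi/b$, $q=e^{-c}$ and

$$
\theta(z)=\frac{e^{icz}-q}{1-qe^{icz}},\qquad
\Theta(z)=\prod_{m\ge0}\theta(a^{-m}z)^{n+1}.
$$

The product converges locally uniformly in $U$, since $\theta(z)=1+O(|z|)$ near $0$. Its zeros are exactly the points of $\Gamma$ of height at least $1$, each of order $n+1$. The identity

$$
1-|\theta(z)|^2=\frac{(1-q^2)(1-e^{-2cy})}{|1-qe^{icz}|^2}
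$$

shows that

$$
|\Theta(iy)|\le|\Theta(x+iy)|\le1 .\tag{7}
$$

For $R\ge1$ let $F_R(z)=R^{3/2}(z+iR)^{-2}\Theta(z)$, which belongs to $A$. By (6), $T_nF_R$ vanishes on all rows of $\Gamma$ of height at least $1$.

Cauchy's estimates on the circle $|\zeta-z|=y/2$, together with (6), give

$$
|T_nF_R(z)|\le\frac{4\cdot5^nR^{3/2}}{x^2+R^2}.
$$

So a row of height $y<1$ contributes to $S(T_nF_R)$ at most

$$
Cy^2\sum_{k\in\mathbb Z}\frac{R^3}{((ybk)^2+R^2)^2}\le Cy^2\Big(\frac1R+\frac{\pi}{2by}\Big)\le C'y,
$$

with $C$ and $C'$ independent of $R$ and $y$. Summing over $y=a^{-1},a^{-2},\dots$ shows that $S(T_nF_R)$ is bounded in $R$. By the hypothesis and (5), so is $\|F_R\|$.

On the other hand, (7) and integration in $x$ give

$$
\|F_R\|^2\ge\frac\pi2\int_0^\infty\Big(\frac R{R+y}\Big)^3|\Theta(iy)|^2\,dy .
$$

Letting $R\to\infty$, we obtain

$$
\int_1^a\sum_{j\ge0}a^j|\Theta(ia^jv)|^2\,dv=\int_1^\infty|\Theta(iy)|^2\,dy<\infty .
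$$

Choose $v\in(1,a)$ for which the series converges. We have $|\theta(iy)|=q+O(e^{-cy})$ as $y\to\infty$, and none of the factors below vanishes. Hence, for some $\kappa>0$,

$$
|\Theta(ia^jv)|=|\Theta(iv)|\prod_{m=1}^j|\theta(ia^mv)|^{n+1}\sim\kappa\,q^{(n+1)j}\qquad(j\to\infty).
$$

Thus $\sum_j(aq^{2(n+1)})^j$ converges. This means $\log a<2(n+1)c=4\pi(n+1)/b$. ∎

## 4. A counterexample to the printed frame bound

Seip [7] determined the sampling lattices for $n=0$ completely. The following direct check, a standard periodization estimate, rules out any ambiguity of normalization.

**Proposition 3.** *Let $b=\pi/5$ and $a=e^{12}$, so that $b\log a=2.4\pi>2\pi$. Then $S(F)\asymp\|F\|^2$ on $\mathcal A^0$.*

*Proof.* Here $c=2\pi/b=10$. Write $F=Bf$ and $\gamma_y(s)=y^{-1/2}f(s/y)\sqrt s\,e^{-s}$. Then

$$
yF(y(bk+i))=\pi^{-1/2}\int_0^\infty\gamma_y(s)e^{ibks}\,ds .
$$

By Parseval's identity, the row of height $y$ contributes

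$$
\frac c\pi\int_0^c\Big|\sum_{l\ge0}\gamma_y(s+lc)\Big|^2ds
$$

to $S(F)$. For $r=0,1$, the Cauchy–Schwarz inequality gives

$$
\int_0^c\Big|\sum_{l\ge r}\gamma_y(s+lc)\Big|^2ds\le2e^{-rc}\int_{rc}^\infty e^s|\gamma_y(s)|^2\,ds .\tag{8}
$$

The case $r=0$ yields $S(F)\le C\|f\|^2$, because $\sum_ma^mt\,e^{-a^mt}$ is bounded for $t>0$.

The case $r=1$, with the inequality $|\xi+\eta|^2\ge\frac12|\xi|^2-|\eta|^2$, yields

$$
S(F)\ge\frac c\pi\int_0^\infty|f(t)|^2\sum_{m\in\mathbb Z}\omega(a^mt)\,dt,
$$

where

$$
\omega(s)=\tfrac12se^{-2s}\mathbf 1_{s\le1}-2e^{-c}se^{-s}\mathbf 1_{s\ge c}.
$$

For each $t>0$, one of the numbers $a^mt$ lies in $(1/a,1]$. Among those that are at least $c$, the $j$th smallest is at least $jc$. Since $se^{-s}$ decreases for $s\ge1$,

$$
\sum_m\omega(a^mt)\ge\frac{e^{-2}}{2a}-2e^{-c}\sum_{j\ge1}jc\,e^{-jc}\ge\tfrac12e^{-14}-21e^{-20}>0 .
$$

As $\|f\|=\|F\|$, the proof is complete. ∎
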